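\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{A short proof of the $D_{\pi}$-property for products of $\pi$-decomposable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{teor}{Theorem}
\newtheorem*{mainth}{Main Theorem}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\epsilon}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Kazarin, Mart\'{\i}nez-Pastor and P\'erez-Ramos: if $\pi$ is a set of odd primes, then a finite group which is the product of two $\pi$-decomposable subgroups satisfies $D_\pi$. As in the original proof, we start from the known existence of a Hall $\pi$-subgroup and use the description of the odd order Hall subgroups of simple groups. The case analysis of the maximal factorizations of almost simple groups is replaced by a single argument with long root subgroups.
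\end{abstract}

\section{Introduction}

Apart from one use of algebraic groups, we deal only with finite groups. By the theorem of Kegel and Wielandt, a product of two nilpotent subgroups is soluble. One way of relaxing nilpotency is to fix a set of primes $\pi$, with complement $\pi'$, and to ask only that the factors be \emph{$\pi$-decomposable}. For a group $X$ this means that $X=X_\pi\times X_{\pi'}$, with $X_\pi$ a $\pi$-group and $X_{\pi'}$ a $\pi'$-group.

Early results of this kind, for factors of coprime orders, are due to Berkovich, Rowley, Kazarin, and Arad and Chillag; an account is given in \cite{KMP}. The general case was taken up by L.~S. Kazarin, A. Mart\'{\i}nez-Pastor and M.~D. P\'erez-Ramos in a series of papers, which led in 2015 to the following existence theorem.

\begin{teor}\textup{(\cite[Main Theorem]{KMP15})}\label{exist}
Suppose that $2\notin\pi$ and that $G=AB$, where $A$ and $B$ are $\pi$-decomposable subgroups. Then $A_\pi$ permutes with $B_\pi$, and $A_\pi B_\pi$ is a Hall $\pi$-subgroup of $G$.
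\end{teor}

Existence is the first of three Sylow-type properties introduced by P. Hall \cite{Hall}. A group satisfies
\begin{itemize}\itemsep=0pt
\item[$E_\pi$] when it has a Hall $\pi$-subgroup;
\item[$C_\pi$] when its Hall $\pi$-subgroups form exactly one conjugacy class;
\item[$D_\pi$] when, in addition, each of its $\pi$-subgroups lies in a Hall $\pi$-subgroup.
\end{itemize}
For sets of odd primes, $E_\pi$ implies $C_\pi$ by a theorem of F. Gross \cite{Gro87}, but it does not imply $D_\pi$. For instance, the Hall $\{3,5\}$-subgroups of $L_3(11)$ are Frobenius groups of order $75$, while $L_3(11)$ has elements of order $15$. The theorem we are concerned with, first proved in \cite{KMP}, says that this cannot happen in the situation of Theorem~\ref{exist}.

\begin{mainth}
If $\pi$ is a set of odd primes and $G=AB$, with subgroups $A=A_\pi\times A_{\pi'}$ and $B=B_\pi\times B_{\pi'}$, then $G$ is a $D_\pi$-group.
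\end{mainth}

The proof in \cite{KMP} reduces to an almost simple group. It then works through the tables of maximal factorizations of Liebeck, Praeger and Saxl \cite{LPS}, with the help of results on factorizations with soluble factors and on soluble subgroups of classical groups. We keep the reduction, in a shortened form, and dispense with all of that analysis.

The idea is as follows. In a minimal counterexample, with socle $N$, the subgroup $M=B\cap N$ is a $\pi'$-group whose index in $N$ divides $|A|$. The essential case is that $N$ is of Lie type over $GF(q)$, in characteristic $p\notin\pi$. There the failure of $D_\pi$ provides a prime $t\in\pi$, dividing $q^2-1$, whose Sylow subgroups have a very small centralizer. This centralizer contains $A_{\pi'}$. It follows that $M$ lies in no proper parabolic subgroup, and yet contains most of a Sylow $p$-subgroup of $N$. Such a subgroup must contain $SL_2(q)$, whose order is divisible by $t$.

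Besides textbook material we quote four results: Theorem~\ref{exist} and Lemmas~\ref{RV}, \ref{AF} and~\ref{list}. They depend on the classification of finite simple groups, and hence so does our proof. The first three are used in the same way in \cite{KMP}. The fourth is part of the description of the simple $E_\pi$- and $D_\pi$-groups (see \cite{VR}), which \cite{KMP} applies to several families of simple groups and which we apply to all of them. It involves no factorizations, and it leaves infinite families of classical and exceptional groups to be excluded. The use of primitive prime divisors, and of the $p$-part of the order of the outer automorphism group, is also taken from \cite{KMP}. What we add is Lemmas~\ref{cent} and~\ref{root} as a uniform way of concluding.

We write $n_p$ for the $p$-part of an integer $n$, and $\pi(n)$ for its set of prime divisors; $\pi(X)$ means $\pi(|X|)$. For $\eps=\pm1$, the symbols $L_n^\eps(q)$ and $E_6^\eps(q)$ stand for $L_n(q)$ and $E_6(q)$ if $\eps=1$, and for $U_n(q)$ and ${}^2E_6(q)$ if $\eps=-1$. Our references for groups of Lie type are \cite{GLS,MT}.

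\section{Preliminary results}

We begin with a special case of a lemma of Kegel and Wielandt (see \cite[Lemma 2.5.1]{AFG}), together with its classical proof.

\begin{lem}\label{Kegel}
Let $G$ have a unique minimal normal subgroup $N$, which is neither abelian nor a $\pi$-group. If $X$ and $Y$ are $\pi$-subgroups of $G$ and $X$ permutes with every conjugate of $Y$, then $X=1$ or $Y=1$.
\end{lem}
\begin{proof}
Suppose that $Y\ne1$. We may take $X$ maximal among the $\pi$-subgroups permuting with all conjugates of $Y$. For $g\in G$ and $y\in Y^g$, the subgroup $\langle X,X^y\rangle$ lies in the $\pi$-group $XY^g$ and again permutes with all conjugates of $Y$. Hence $X^y=X$. So $X$ is normalized by the normal closure of $Y$, which contains $N$. Then $[X,N]\le X\cap N\le O_\pi(N)=1$, and $X\le C_G(N)=1$.
\end{proof}

Next come the three results on Hall subgroups mentioned in the Introduction.

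\begin{lem}\textup{(\cite[Theorem 7.7]{RV})}\label{RV}
For $N\unlhd G$, the group $G$ satisfies $D_\pi$ exactly when both $N$ and $G/N$ do.
\end{lem}

\begin{lem}\textup{(\cite{AF})}\label{AF}
If $2\notin\pi$, a group satisfying $E_\pi$ and $E_{\pi'}$ satisfies $D_\pi$.
\end{lem}

The following list is due to Gross \cite{Gro86} and Revin \cite{Rev}. We state only the part of it that we need.

\begin{lem}\textup{(see \cite[Lemmas 9 and 11]{MRV})}\label{list}
Let $2\notin\pi$, and let $N$ be a simple group satisfying $E_\pi$ but not $D_\pi$. Put $\rho=\pi\cap\pi(N)$. Then one of the following holds, where $\eps=\pm1$.
\begin{enumerate}\itemsep=0pt
\item[(a)] $N\cong O'N$ and $\rho=\{3,5\}$.
\item[(b)] $N$ is of Lie type in a characteristic $p\in\pi$.
\item[(c)] $N\cong L_n^\eps(q)$, in characteristic $p\notin\pi$. The least prime $r\in\rho$ satisfies $r\le n$, and $\eps q$ has order $r-1$ modulo $r$. Every other prime in $\rho$ divides $q-\eps$ and is greater than $n$.
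\item[(d)] $N$ is $F_4(q)$, $E_6^\eps(q)$, $E_7(q)$ or $E_8(q)$. Moreover $\rho\subseteq\pi(q-\eps)$, and $\rho$ contains $13$ or $31$.
\end{enumerate}
\end{lem}

For the rest of this section let $q=p^e\ge4$, with $p$ prime, let $\eps=\pm1$, and let $N$ be one of
$$L_n^\eps(q)\ (n\ge3),\qquad F_4(q),\qquad E_6^\eps(q),\qquad E_7(q),\qquad E_8(q).$$
The group $\hat N$ of inner-diagonal automorphisms of $N$ is the group $\mathbf G^F$ of fixed points of a Frobenius map $F$ on a simple algebraic group $\mathbf G$ of adjoint type. Let $l$ be the rank of $\mathbf G$ and $W$ its Weyl group. Thus $W=S_n$ for $L_n^\eps(q)$, and $\pi(W)\subseteq\{2,3,5,7\}$ in the other cases. By \cite[Theorem 2.5.12]{GLS},
$$\pi(\hat N/N)\subseteq\pi(W)\qquad\text{and}\qquad |\Aut(N):\hat N|\ \text{ divides }\ 2e.$$

\begin{lem}\label{ppd}
Unless $N=L_3(4)$, there is a prime $s\in\pi(N)$ which divides neither $2e(q^2-1)|W|$ nor the order of any proper parabolic subgroup of $N$.
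\end{lem}
\begin{proof}
Define integers $m>m_0$ by the following table, in which $m=2n$ for $U_n(q)$ with $n$ odd, and $m=2n-2$ for $U_n(q)$ with $n$ even.
$$\begin{array}{c|ccccccc}
N& L_n&U_n&F_4&E_6&{}^2E_6&E_7&E_8\\ \hline
m& n&2n\text{ or }2n-2&12&12&18&18&30\\
m_0& n-1&\max(n,2n-4)&6&8&10&12&18
\end{array}$$
By the order formulas \cite[Table 24.1]{MT}, the cyclotomic value $\Phi_m(q)$ divides $|\hat N|$. Applied to Levi subgroups, they show that the order of a proper parabolic subgroup of $\hat N$ is a power of $q$ times a product of numbers $\Phi_d(q)$ with $d\le m_0$.

We have $m\ge3$, and $q^m\ne2^6$ because $N\ne L_3(4)$. So Zsigmondy's theorem \cite{Zsi} gives a prime $s$ modulo which $p$ has order $em$. Then $q$ has order $m$ modulo $s$. Hence $s$ divides $|\hat N|$, but neither $q^2-1$ nor the order of a proper parabolic subgroup. Finally $s>em$, while no prime divisor of $|W|$ exceeds $m$. So $s$ does not divide $2e|W|$, and in particular $s\in\pi(N)$.
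\end{proof}

\begin{lem}\label{cent}
Let $t$ be a prime dividing $q-\eps$ but not $|W|$, let $P$ be a Sylow $t$-subgroup of $N$, and put $C=C_{\Aut(N)}(P)$. Then $|C|$ divides $2e(q-\eps)^l$. If $N=U_n(q)$ and $p=2$, then $|C|$ is odd.
\end{lem}
\begin{proof}
Note that $t\ge5$, and that every $t$-element of $\hat N$ lies in $N$.

There is an $F$-stable maximal torus $\mathbf T$ of $\mathbf G$ on which $F$ acts as $x\mapsto x^{\eps q}$. Indeed, take a maximally split torus if $\eps=1$, and its twist by the longest element of $W$ if $\eps=-1$. Then $|\mathbf T^F|=(q-\eps)^l$, and $V=\{x\in\mathbf T\mid x^t=1\}$ is a $t$-subgroup of $\mathbf T^F$. We may assume that $V\le P$.

As $\mathbf G$ is adjoint, the character group of $\mathbf T$ is the root lattice $\Lambda$, and that of $V$ is $\Lambda/t\Lambda$. Each root belongs to a basis of $\Lambda$, so it is non-trivial on $V$. Hence the fixed space of $V$ on the Lie algebra of $\mathbf G$ is the Lie algebra of $\mathbf T$. It follows that $C_{\mathbf G}(V)^\circ=\mathbf T$, and so $C_{\mathbf G}(V)\le N_{\mathbf G}(\mathbf T)$. By Minkowski's lemma, the finite group $W\le GL(\Lambda)$ acts faithfully on $\Lambda/t\Lambda$. Therefore $C_{\mathbf G}(V)=\mathbf T$. Thus $C\cap\hat N\le\mathbf T^F$, which gives the first assertion.

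Now let $N=U_n(q)$ and $p=2$. Then $|\mathbf T^F|$ is odd, and $\Aut(N)/\hat N$ is the cyclic group $\Aut(GF(q^2))$. Take $\lambda\in GF(q^2)$ of order $t$. We may assume that $P$ contains the image of the unitary matrix $g=\operatorname{diag}(\lambda,1,\dots,1)$. A $\sigma$-semilinear map representing an element of $C$ conjugates $g$ to a scalar multiple of $g$, and this conjugate has eigenvalues $\lambda^\sigma,1,\dots,1$. Since $n\ge3$, the scalar is $1$ and $\lambda^\sigma=\lambda$. But $\lambda^q=\lambda^{-1}\ne\lambda$, so $\sigma$ is not the involution of $\Aut(GF(q^2))$. Hence $|C:C\cap\hat N|$ is odd as well.
\end{proof}

The last lemma of this section is the key to the proof. It is a variant of Tits' lemma on the overgroups of a Sylow $p$-subgroup (see \cite{Sei}), and its ingredients are standard in the study of subgroups containing root elements. They are the following three theorems.
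\begin{itemize}\itemsep=0pt
\item (Borel--Tits, \cite[Theorem 3.1.3]{GLS}.) The normalizer in $N$ of a non-trivial $p$-subgroup lies in a proper parabolic subgroup.
\item (Baer--Suzuki, \cite[Theorem 3.8.2]{Gor}.) If $x\in M$ and $\langle x,x^y\rangle$ is a $p$-group for all $y\in M$, then $x\in O_p(M)$.
\item (Dickson, from the list in \cite[II.8.27]{Hup}.) A subgroup of $SL_2(q)$ with a non-normal Sylow $p$-subgroup of order greater than $\sqrt q$ is the whole of $SL_2(q)$.
\end{itemize}

\begin{lem}\label{root}
Let $M$ be a subgroup of $N$ with $|N:M|_p<\sqrt q$. Then $M$ lies in a proper parabolic subgroup of $N$, or $M$ has a subgroup isomorphic to $SL_2(q)$.
\end{lem}
\begin{proof}
By the Borel--Tits theorem we may assume that $O_p(M)=1$. Let $U$ be a Sylow $p$-subgroup of $N$ containing one of $M$, and let $X\le Z(U)$ be the root subgroup of the highest root $\alpha$. It has order $q$ and is normal in the Borel subgroup $N_N(U)$. By the Bruhat decomposition, for $y\in N$ the group $\langle X,X^y\rangle$ is conjugate to the group generated by $X$ and the root subgroup of some long root $\beta$. This is a $p$-group if $\beta\ne-\alpha$, and it is isomorphic to $SL_2(q)$ if $\beta=-\alpha$.

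Put $X_0=X\cap M$. Then
$$|X:X_0|\le|U:U\cap M|=|N:M|_p<\sqrt q,$$
so $|X_0|>\sqrt q$. As $O_p(M)=1$, the Baer--Suzuki theorem gives $y\in M$ such that $L=\langle X_0,X_0^y\rangle\le M$ is not a $p$-group. Hence $L\le\langle X,X^y\rangle\cong SL_2(q)$. The Sylow $p$-subgroups of $L$ have order greater than $\sqrt q$, and they are not normal, because $L$ is generated by $p$-elements. By Dickson's theorem, $L\cong SL_2(q)$.
\end{proof}

\section{The minimal counterexample}

The following reduction corresponds to parts (1)--(4) of \cite[Proposition 1]{KMP}.

\begin{pro}\label{min}
Fix a set $\pi$ of odd primes, and let $G=AB$ be a counterexample of least order to the Main Theorem. Then $N\unlhd G\le\Aut(N)$ for a non-abelian simple group $N$. Moreover, after interchanging $A$ and $B$ if necessary, the subgroups
$$H=A_\pi,\qquad K=A_{\pi'},\qquad M=B\cap N$$
have the following properties:
\begin{enumerate}\itemsep=0pt
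\item[(1)] $H$ is a Hall $\pi$-subgroup of $N$, and $N$ does not satisfy $D_\pi$.
\item[(2)] $M$ is a $\pi'$-group.
\item[(3)] $K$ centralizes $H$, and $|N:M|$ divides $|H||K|$.
\end{enumerate}
\end{pro}
\begin{proof}
The hypothesis is inherited by the quotients of $G$. By Dedekind's law it is also inherited by the subgroups containing $A$ or $B$.

Let $N$ be a minimal normal subgroup of $G$. Since $G/N$ satisfies $D_\pi$, Lemma~\ref{RV} shows that $N$ does not. In particular $N$ is not abelian, not a $\pi$-group and not a $\pi'$-group. If $N_1$ were a second minimal normal subgroup, $N$ would embed as a normal subgroup of the $D_\pi$-group $G/N_1$, against Lemma~\ref{RV}. So $N$ is unique, and $C_G(N)=1$.

For each $g\in G$ we have $G=AB^g$, so $A_\pi$ permutes with $B_\pi^g$ by Theorem~\ref{exist}. By Lemma~\ref{Kegel} we may assume that $B_\pi=1$. This gives (2). Also $H$ is a Hall $\pi$-subgroup of $G$, since $|G:A|$ divides $|B|$.

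The subgroups $AN$ and $BN$ satisfy the hypothesis, and by Lemma~\ref{RV} they do not satisfy $D_\pi$. Hence $G=AN=BN$. Thus $G/N$ is a $\pi'$-group, so $H\le N$, which gives (1), and $G=KN$. Therefore $K$ permutes the simple direct factors of $N$ transitively. If $S$ is one of them, then $H\cap S$ is a Hall $\pi$-subgroup of $S$, so it is non-trivial. As $K$ centralizes $H\cap S$, it normalizes $S$. Hence $N=S$ is simple.

Finally, $|N:M|=|G:B|=|A:A\cap B|$, and (3) follows.
\end{proof}

From now on $N$, $H$, $K$ and $M$ are as in Proposition~\ref{min}. By (1), the group $N$ appears in Lemma~\ref{list}. We first dispose of cases (a) and (b).

\begin{lem}\label{ON}
Case \textup{(a)} of Lemma~\ref{list} does not occur.
\end{lem}
\begin{proof}
Suppose that $N\cong O'N$ and $\pi\cap\pi(N)=\{3,5\}$. By \cite{Atlas}, we have $|H|=3^4\cdot5$ and $|\Aut(N):N|=2$, and an element of order $5$ has a centralizer of order $180$ in $N$. Hence $|K\cap N|\le4$ and $|K|\le8$, so $1<|N:M|\le3240$. This is impossible, since every non-trivial irreducible character of $N$ has degree at least $10944$.
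\end{proof}

\begin{lem}\label{defining}
Case \textup{(b)} of Lemma~\ref{list} does not occur.
\end{lem}
\begin{proof}
We argue as in \cite{KMP}. In case (b), the $\pi'$-group $K$ centralizes a Sylow $p$-subgroup of $N$. The centralizer of such a subgroup in $\Aut(N)$ is a $p$-group \cite[Corollary 3.1.4]{GLS}, so $K=1$. Then $M$ is a Hall $\pi'$-subgroup of $N$, by Proposition~\ref{min}(2) and (3). By Lemma~\ref{AF}, $N$ satisfies $D_\pi$, a contradiction.
\end{proof}

\subsection{The almost simple case in characteristic outside $\pi$}

The linear, unitary and exceptional groups that remain are treated together.

\begin{lem}\label{last}
Cases \textup{(c)} and \textup{(d)} of Lemma~\ref{list} do not occur.
\end{lem}
\begin{proof}
Suppose that one of them does, and write $q=p^e$; note that $p\notin\pi$. In case (c) choose a prime $t\in\rho\setminus\{r\}$, which is possible because $|\rho|\ge2$ by Sylow's theorem. In case (d) choose $t\in\rho\cap\{13,31\}$. In both cases $t\ge5$, and $t$ divides $q-\eps$ but not $|W|$. In particular $q\ge4$ and $N\ne L_3(4)$, so Lemmas~\ref{ppd}--\ref{root} apply to $N$.

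The subgroup $H$ contains a Sylow $t$-subgroup of $N$, and $K$ centralizes it. So Lemma~\ref{cent} and Lemma~\ref{list} give, respectively,
\begin{equation}\label{orders}
|K|\ \text{ divides }\ 2e(q-\eps)^l,\qquad \pi(H)\subseteq\pi(q-\eps)\cup\pi(W).
\end{equation}

\smallskip\noindent
\textbf{Step 1.} \emph{$M$ lies in no proper parabolic subgroup of $N$.}

Let $s$ be the prime given by Lemma~\ref{ppd}. By \eqref{orders} it does not divide $|H||K|$, so it does not divide $|N:M|$. Hence $s$ divides $|M|$, and the claim follows.

\smallskip\noindent
\textbf{Step 2.} \emph{$|N:M|_p<\sqrt q$.}

Since $p\notin\pi$, we have $|N:M|_p\le|K|_p$, and $|K|_p\le(2e)_p$ by \eqref{orders}. If $p$ is odd, then $|K|_p^2\le e^2<3^e\le q$. If $p=2$ and $e$ is not a power of $2$, put $a=e_2$. Then $e\ge3a$, and $|K|_2^2\le4a^2<8^a\le q$.

Suppose finally that $p=2$ and $e$ is a power of $2$. As $t$ divides $2^{2e}-1$, the order of $2$ modulo $t$ is a power of $2$. This excludes $t=13$ and $t=31$, for which that order is $12$ and $5$. So we are in case (c). Now $q\ge4$ is a square, so it does not have order $r-1$ modulo the odd prime $r$. Hence $\eps=-1$ and $N=U_n(q)$. Then $|K|_2=1$ by Lemma~\ref{cent}, and Step 2 is proved.

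\smallskip
By Steps 1 and 2 and Lemma~\ref{root}, $M$ contains a copy of $SL_2(q)$. So $|M|$ is divisible by $q^2-1$, and hence by $t\in\pi$. This contradicts Proposition~\ref{min}(2).
\end{proof}

Lemmas~\ref{ON}, \ref{defining} and~\ref{last} exclude every case of Lemma~\ref{list}. So there is no counterexample, and the Main Theorem follows.

\begin{thebibliography}{99}

\bibitem{AFG} B. Amberg, S. Franciosi, and F. de Giovanni, \emph{Products of Groups}, (Clarendon Press, Oxford, 1992).

\bibitem{AF} Z. Arad and E. Fisman, On finite factorizable groups, \emph{J. Algebra} \textbf{86} (1984), 522--548.

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, and R.~A. Wilson, \emph{Atlas of Finite Groups}, (Clarendon Press, Oxford, 1985).

\bibitem{Gor} D. Gorenstein, \emph{Finite Groups}, (Harper and Row, New York, 1968).

\bibitem{GLS} D. Gorenstein, R. Lyons, and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, (Amer. Math. Soc., Providence, RI, 1998).

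\bibitem{Gro86} F. Gross, On a conjecture of Philip Hall, \emph{Proc. London Math. Soc.} (3) \textbf{52} (1986), 464--494.

\bibitem{Gro87} F. Gross, Conjugacy of odd order Hall subgroups, \emph{Bull. London Math. Soc.} \textbf{19} (1987), 311--319.

\bibitem{Hall} P. Hall, Theorems like Sylow's, \emph{Proc. London Math. Soc.} (3) \textbf{6} (1956), 286--304.

\bibitem{Hup} B. Huppert, \emph{Endliche Gruppen I}, (Springer, Berlin, 1967).

\bibitem{KMP15} L.~S. Kazarin, A. Mart\'{\i}nez-Pastor, and M.~D. P\'erez-Ramos, On the product of two $\pi$-decomposable groups, \emph{Rev. Mat. Iberoam.} \textbf{31} (2015), 51--68.

\bibitem{KMP} L.~S. Kazarin, A. Mart\'{\i}nez-Pastor, and M.~D. P\'erez-Ramos, The $D_\pi$-property on products of $\pi$-decomposable groups, \emph{Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat. RACSAM} \textbf{115} (2021), Paper No. 13; arXiv:2001.10247.

\bibitem{LPS} M.~W. Liebeck, C.~E. Praeger, and J. Saxl, The maximal factorizations of the finite simple groups and their automorphism groups, \emph{Mem. Amer. Math. Soc.} \textbf{86} (1990), No. 432.

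\bibitem{MT} G. Malle and D. Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie Type}, (Cambridge University Press, Cambridge, 2011).

\bibitem{MRV} N.~Ch. Manzaeva, D.~O. Revin, and E.~P. Vdovin, The Hall property $\mathcal D_\pi$ is inherited by overgroups of $\pi$-Hall subgroups, arXiv:1808.03536.

\bibitem{Rev} D.~O. Revin, Around a conjecture of P. Hall, \emph{Sib. \`Elektron. Mat. Izv.} \textbf{6} (2009), 366--380.

\bibitem{RV} D.~O. Revin and E.~P. Vdovin, Hall subgroups of finite groups, in: \emph{Ischia Group Theory 2004}, Contemp. Math. \textbf{402}, (Amer. Math. Soc., Providence, RI, 2006), pp. 229--263.

\bibitem{Sei} G.~M. Seitz, Flag-transitive subgroups of Chevalley groups, \emph{Ann. of Math.} (2) \textbf{97} (1973), 27--56.

\bibitem{VR} E.~P. Vdovin and D.~O. Revin, Theorems of Sylow type, \emph{Russian Math. Surveys} \textbf{66} (2011), 829--870.

\bibitem{Zsi} K. Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.} \textbf{3} (1892), 265--284.

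\end{thebibliography}
\end{document}
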